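\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{sit}[defn]{}
\newtheorem{remark}[defn]{Remark}
\newtheorem{question}[defn]{Question}
\theoremstyle{plain}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

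\begin{document}
\title[Hodge Cohomology and Tilting]{Hodge Cohomology of Schemes with Tilting Object in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth variety that is projective over an affine variety and carries a tilting object. Buchweitz and Hille proved that $H^q(X,\Omega^r_X)=0$ for $q>r$ in characteristic zero. We determine in which bidegrees this remains true in characteristic $p$: for every prime $p$, it does so if and only if $r=0$. The counterexamples carry tilting bundles and lift to $\ZZ_{(p)}$. They come from a general construction that replaces a singular projective scheme by a smooth scheme with the same derived Hodge groups for $q>r$.

Vanishing does hold over any noetherian base, with no flatness condition on the tilting object, once the primes below the fibre dimension are inverted. For $X$ projective in characteristic $p$, all Hodge groups with $q\ne r$ vanish if $\dim X\le p+1$, or if $\dim X=p+2$ and $X$ has no global $2$-forms.
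\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}
A tilting object identifies the derived category of a scheme $X$ with that of an algebra. By the main theorem of Buchweitz and Hille \cite{BH}, it identifies their Hochschild theories too, provided $X$ is flat over the base and a Tor-independence condition holds. Hochschild homology of $X$ then vanishes in negative degrees. If $X$ is smooth over an affine scheme $Y$ of characteristic zero, the Hodge decomposition turns this into
\begin{equation}\label{van}
H^q(X,\Omega^r_{X/Y})=0\qquad\text{for } q>r;\tag{$*$}
\end{equation}
see \cite[Thm.~5.3]{BH}. Here $X$ is only required to be projective over some affine scheme of finite type, so that resolutions of affine singularities are included. The case $r=0$ holds in every characteristic \cite[Cor.~4.2]{BH}.

We ask whether the hypothesis on the characteristic can be removed from \eqref{van}. Our main results, Theorem~\ref{main} and Corollary~\ref{range}, answer this in every bidegree and for every prime.

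\begin{quote}\em
For each prime $p$ and all $q>r\ge1$ there is a smooth variety $X$ over $\FF_p$, projective over an affine variety, that carries a tilting bundle and has $H^q(X,\Omega^r_X)\neq0$. The variety and its tilting bundle lift to $\ZZ_{(p)}$.
\end{quote}

Thus, in positive characteristic, the groups $H^q(X,\cO_X)$ with $q>0$ are the only Hodge groups that a tilting object forces to vanish. For $r=1$ the examples are towers of affine space bundles over a projective space, and the tilting bundle is the pullback of the dual of a Beilinson bundle.

A bound on the dimension restores vanishing. If the fibres of $X$ over an affine scheme have dimension at most $d$, then \eqref{van} holds over every noetherian ring in which $(d-1)!$ is invertible, and Tor-independence is not needed; see Theorem~\ref{relative}. For projective $X$ in characteristic $p$, Theorem~\ref{absolute} reaches dimension $p+1$, and dimension $p+2$ in the absence of global $2$-forms.

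Section 1 recalls the invariance of Hochschild homology, and Section 2 proves the vanishing theorems. Section 3 contains the main tool, Theorem~\ref{smoothing}, which transfers \eqref{van} between smooth and arbitrarily singular schemes. Section 4 applies it to an infinitesimal thickening of projective space.

We comment on earlier work. The invariance statement of Section 1 is known from derived Morita theory; see \cite{Kel,BFN}. The Hochschild--Kostant--Rosenberg (HKR) spectral sequence of a smooth proper variety degenerates in dimension at most $p$, by Antieau and Vezzosi \cite{AV}, and this already gives Theorem~\ref{absolute} in that range. Its differentials vanish before page $p$; see Mundinger \cite{Mun}. Theorem~\ref{relative} is a short deduction along those lines. Antieau, Bhatt and Mathew \cite{ABM} showed that the spectral sequence need not degenerate, by approximating classifying stacks. Their construction does not provide tilting objects. Over the complex numbers, Lin, Zhang and Zhang \cite{LZZ} recently found a projective fourfold with a tilting bundle and torsion in integral cohomology.

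Two problems are left open. We do not obtain a counterexample that is projective over the field. Nor do we find the least fibre dimension in which \eqref{van} fails, although for $p\ge5$ we place it between $p+1$ and $2p+4$.

\section{Tilting Objects and Hochschild Homology}

\subsection*{The Schemes Under Consideration}
\begin{sit}\label{class}
Let $R$ be a commutative noetherian ring and $Y=\Spec R$. We call a $Y$-scheme $X$ \emph{admissible} if it has a projective $Y$-morphism to an affine scheme $Z$ of finite type over $Y$. It has \emph{fibre dimension at most $d$} if this morphism can be chosen with all fibres of dimension at most $d$. Quasi-coherent sheaves on $X$ then have no cohomology in degrees above $d$.

A perfect complex $T$ is a \emph{generator} if $\RHom_X(T,N)=0$ implies $N=0$ for $N$ in the quasi-coherent derived category $D(X)$. It is a \emph{tilting object} if moreover $\Ext^i_X(T,T)=0$ for $i\ne0$. Generators pull back to generators along affine morphisms, because the direct image under such a morphism kills no nonzero object.
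\end{sit}

\subsection*{Invariance Without Tor-independence}
For $X$ flat over $Y$, with diagonal $\Delta$, put $\HH_i(X/Y)=H^{-i}(X,\LL\Delta^*\Delta_*\cO_X)$.

\begin{proposition}\label{connective}
Let $X$ be admissible and flat over $Y$, with tilting object $T$. Put $A=\End_X(T)$ and $A^{\mathrm{ev}}=A^{\mathrm{op}}\otimes_R^{\LL}A$. Then $\HH_\bullet(X/Y)$ is the homology of $A\otimes^{\LL}_{A^{\mathrm{ev}}}A$. In particular, it vanishes in negative degrees.
\end{proposition}

\begin{proof}
The localizing subcategory of $D(X\times_YX)$ generated by $T^\vee\boxtimes T$ contains all external products, and hence all powers of an ample line bundle. So $T^\vee\boxtimes T$ is a generator, as in \cite[Prop.~2.6]{BH}. By the K\"unneth formula its differential graded endomorphism algebra is $A^{\mathrm{ev}}$. The resulting equivalence $D(X\times_YX)\simeq D(A^{\mathrm{ev}})$ sends $\Delta_*\cO_X$ to $A$, by adjunction.

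The functor $R\Gamma(X,\LL\Delta^*-)$ commutes with homotopy colimits and sends the generator to $A$. It therefore corresponds to $-\otimes^{\LL}_{A^{\mathrm{ev}}}A$. Neither $A^{\mathrm{ev}}$ nor $A$ has homology in negative degrees, so the same is true of the tensor product.
\end{proof}

\section{Vanishing of Hodge Groups}

\subsection*{The Relative Case}
\begin{sit}\label{HKR}
For $X$ smooth over $Y$, the HKR spectral sequence starts from the groups $H^q(X,\Omega^r_{X/Y})$ and converges to $\HH_{r-q}(X/Y)$. We refer to these groups by their bidegree $(q,r)$. For $s\ge2$, the differential $d_s$ goes from $(q,r)$ to $(q+s,r+s-1)$. We use two known properties.
\begin{enumerate}[\quad\rm(1)]
\item No nonzero differential leaves a term with $r=0$.
\item After tensoring with $\ZZ_{(p)}$, one has $d_s=0$ for $s<p$.
\end{enumerate}
The first holds because $\cO_X$ is a direct summand of the Hochschild complex. For the second, view that complex as the tensor product of the commutative $R$-algebra $\cO_X$ with the circle. A self-map of the circle of degree $a$ induces a ring endomorphism that acts by $a$ on $\Omega^1$, hence by $a^r$ on $\Omega^r$. It commutes with the differentials, so $a^r(a^{s-1}-1)d_s=0$. Now take for $a$ a primitive root modulo $p$.
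\end{sit}

\begin{theorem}\label{relative}
Let $X$ be admissible and smooth over $Y$, of fibre dimension at most $d$, and assume that it carries a tilting object. Then $H^q(X,\cO_X)=0$ for $q>0$. For $q>r\ge1$,
\[
H^q(X,\Omega^r_{X/Y})\otimes\ZZ_{(p)}=0\qquad\text{for every prime }p>\max(r,d-q).
\]
In particular, \eqref{van} holds if every prime less than $d$ is invertible in $R$.
\end{theorem}

\begin{proof}
By Proposition~\ref{connective}, the terms with $q>r$ are zero on the limit page. Terms with $r=0$ neither receive nor emit a differential, which gives the first claim.

For $r\ge1$, a nonzero differential $d_s$ leaving $(q,r)$ has $s\le d-q$. One arriving there has $s\le r$, by \ref{HKR}(1). In both cases $s<p$, so the differential vanishes after localization, by \ref{HKR}(2). This gives the second claim.

For the last one, we may assume $q\le d$, and then $\max(r,d-q)<d$. The group is thus a torsion group without $p$-torsion for $p\ge d$, and the smaller primes act invertibly on it.
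\end{proof}

\subsection*{The Absolute Case}
\begin{theorem}\label{absolute}
Let $X$ be a smooth projective variety of dimension $n$ with a tilting object, over a field of characteristic $p$. Assume that $n\le p+1$, or that $n=p+2$ and $H^0(X,\Omega^2)=0$. Then $H^q(X,\Omega^r)=0$ for $q\ne r$.
\end{theorem}

\begin{proof}
We may assume that the field is algebraically closed and $X$ is connected. By Serre duality it suffices to treat $q>r$, so Theorem~\ref{relative} settles $n\le p$. For $n=p+1$ it gives $H^n(\Omega^{n-2})=0$. Thus $H^0(\Omega^2)=0$ in both remaining cases.

The algebra $A=\End_X(T)$ is finite-dimensional of finite global dimension \cite[Thm.~1.8]{BH}. Hence $K_0(X)=K_0(A)$ is free, with nondegenerate Euler form. A torsion line bundle $L$ has the same Euler pairings as $\cO_X$, so $[L]=[\cO_X]$. Taking determinants shows that $\Pic X$ is torsion-free. Furthermore, $K_0(X\times X)=K_0(A^{\mathrm{op}}\otimes A)$ is spanned by external products. Applied to the diagonal, this shows that the rational $\ell$-adic cohomology of $X$ is algebraic. In particular, the Picard number $\rho$ equals $b_2$.

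Write $Z^i$ and $B^i$ for the sheaves of closed and locally exact $i$-forms. Since $H^{>0}(\cO_X)=0$, the sheaf $B^1=\cO_X/\cO_X^p$ has no cohomology. The Cartier operator therefore gives bijections $C\colon H^i(Z^1)\to H^i(\Omega^1)$. For $i=0,1$, the map $\iota\colon H^i(Z^1)\to H^i(\Omega^1)$ induced by inclusion is injective, because $H^0(B^2)=0$. So $\iota C^{-1}$ is an injective $p$-linear endomorphism of a finite-dimensional vector space. Its fixed vectors span, and $\iota-C$ is surjective.

Put $\nu=\cO_X^*/\cO_X^{*p}$, and use the exact sequence of \'etale sheaves
\[
0\to\nu\xrightarrow{d\log}Z^1\xrightarrow{\iota-C}\Omega^1\to0
\]
from \cite[III.4.14]{Mil}. It shows that the image of $H^i(\nu)$ spans $H^i(\Omega^1)$ for $i=0,1$, and that $H^2(\nu)$ embeds into $H^2(\Omega^1)$. As $H^0(\nu)=(\Pic X)[p]=0$, we get $H^0(\Omega^1)=0$.

If $n=p+1$, the only bidegree left by Theorem~\ref{relative} is $(p+1,p)$. That group is dual to $H^0(\Omega^1)$, so we are done.

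If $n=p+2$, the bidegrees left are
\[
(p+2,p+1),\qquad(p+2,p),\qquad(2,1),\qquad(p+1,p).
\]
The first two groups are dual to $H^0(\Omega^1)$ and $H^0(\Omega^2)$, and so vanish. The only possible differential involving the third is $d_p$, with target the second. Hence $H^2(\Omega^1)=0$. The only possible differential involving the fourth is $d_p$, with source $H^1(\Omega^1)$. First Chern classes of line bundles are permanent cycles, being leading terms of the Chern characters of the classes $[L]-[\cO_X]$. It remains to see that they span $H^1(\Omega^1)$.

We now have $H^2(\nu)=0$, so $\Br X$ is $p$-divisible. The rank of its $p$-adic Tate module is at most $b_2-\rho=0$, by \cite[II.5.12]{Il2}. Thus $(\Br X)[p]=0$ and $H^1(\nu)=\Pic X/p$, as required.
\end{proof}

\section{Smooth Models of Singular Schemes}
In this section $P$ is smooth and admissible over $Y$. We fix a projective morphism $P\to Z_0$ as in \ref{class}, a relatively very ample sheaf $\cO(1)$, and a bound $e\ge1$ for the dimensions of the fibres. Tensor products, symmetric powers and exterior powers are derived. We write $\fib$ for the cone shifted by $-1$, and $L$ for the cotangent complex. A complex is \emph{$n$-connective} if its cohomology sheaves vanish in degrees above $-n$, and \emph{connective} if it is $0$-connective.

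\subsection*{Positive Complexes}
\begin{defn}
For $a\in\ZZ$, let $\cD(a)\subseteq D(P)$ be the smallest class that contains all $e$-connective complexes and all $\cO(b)[j]$ with $b\ge a$, $j\ge0$, and that is closed under extensions, direct summands and filtered homotopy colimits.
\end{defn}

\begin{lemma}\label{positive}
\begin{enumerate}[\rm(1)]
\item One has $\cD(a)\otimes\cD(b)\subseteq\cD(a+b)$.
\item For each vector bundle $G$ and all large $a$, one has $H^{>0}(P,G\otimes F)=0$ for every $F\in\cD(a)$.
\item If $K$ is $i$-connective with coherent cohomology sheaves, there are a finite sum $W$ of sheaves $\cO(b)$ and a map $W[i]\to K$ that is surjective on $\cH^{-i}$.
\item Every connective complex with coherent cohomology sheaves lies in some $\cD(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claims (1) and (2) can be checked on the defining objects. There (1) is clear, and (2) follows from Serre vanishing and the choice of $e$. For (3), take $c$ so large that $\cH^{-i}K(c)$ is globally generated and the next $e$ cohomology sheaves of $K(c)$ have no higher cohomology. Sections of $\cH^{-i}K(c)$ then lift to maps $\cO(-c)[i]\to K$. Applying (3) to $e$ successive cones gives (4).
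\end{proof}

\subsection*{Derived Algebras}
\begin{sit}\label{facts}
By a \emph{derived algebra} we mean a quasi-coherent sheaf of simplicial commutative $\cO_P$-algebras, in the homotopy coherent sense. We use the following standard facts about connective complexes; see \cite{Il1} and \cite[Ch.~25]{Lur} for this formalism.
\begin{enumerate}[\quad\rm(a)]
\item For a triangle $N'\to N\to N''$, the fibre of $\Sym^mN\to\Sym^mN''$ has a finite filtration with pieces $\Sym^jN'\otimes\Sym^{m-j}N''$, for $1\le j\le m$.
\item One has $\Sym^m(N[1])\simeq(\Lambda^mN)[m]$. If $N$ is $i$-connective and $m\ge1$, this complex is $(i+m)$-connective. Symmetric powers preserve perfect complexes.
\item Let $N\to N'$ have cone $C$, and let $N\to B$ be a map to a derived algebra. Then $B\otimes_{\Sym N}\Sym N'$ has an exhaustive increasing filtration with pieces $B\otimes\Sym^mC$, for $m\ge0$. It is natural in the diagram $B\leftarrow N\to N'$.
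\end{enumerate}
The filtration in (c) arises by placing $B$ and $N$ in filtration degree $0$ and $N'$ in degree $1$.

To treat all degrees of differential forms at once, put
\[
\Omega(B)=\Sym_B(L_{B/\cO_P}[1])=\bigoplus_{r\ge0}(\Lambda^r_BL_{B/\cO_P})[r],
\qquad \widehat N=N\oplus N[1].
\]
The functor $\Omega$ preserves colimits of derived algebras, and $\Omega(\Sym N)=\Sym\widehat N$. Consequently,
\begin{equation}\label{filt}
\Omega(B\otimes_{\Sym N}\Sym N')\ \text{ is naturally filtered with pieces }\ \Omega(B)\otimes\Sym^m\widehat C.\tag{$\dagger$}
\end{equation}
\end{sit}

\subsection*{The Construction}
We resolve the structure sheaf of a subscheme by attaching cells, and then replace each cell by a vector bundle that differs from it only by very positive terms. The first replacement is in essence the device by which Koll\'ar \cite{Kol} realizes complete intersections as exceptional sets.

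\begin{theorem}\label{smoothing}
Let $V\subseteq P$ be any closed subscheme and $G$ a vector bundle on $P$. There are a finite tower $\pi\colon X\to P$ of torsors under vector bundles, and a closed embedding $V\to X$ over $P$, with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item The scheme $X$ is smooth and admissible over $Y$. It has a projective morphism to an affine scheme $Z$, as in \ref{class}, whose fibres of positive dimension are fibres of $V\to Z_0$.
\item For all $q>r\ge0$, restriction is an isomorphism
\[
H^q(X,\pi^*G\otimes\Omega^r_{X/Y})\xrightarrow{\ \cong\ }H^q(V,G\otimes\Lambda^rL_{V/Y}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: attaching cells.} We construct derived algebras
\[
\cO_P=B_0\to B_1\to B_2\to\cdots\to\cO_V
\]
with coherent cohomology sheaves such that $K_i=\fib(B_i\to\cO_V)$ is $i$-connective. Note that $K_0$ is the ideal of $V$. Given $B_i$, choose $W_i[i]\to K_i$ as in Lemma~\ref{positive}(3). This is a map to $B_i$ together with a null-homotopy of its composite to $\cO_V$. It therefore defines
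\[
B_{i+1}=B_i\otimes_{\Sym(W_i[i])}\cO_P\longrightarrow\cO_V .
\]
By \ref{facts}(b) and (c), the cohomology sheaves of $B_{i+1}$ are coherent. The step of degree $1$ in its filtration is the cone of $B_i\otimes W_i[i]\to B_i$, and the quotient by that step is $(i+2)$-connective. So $K_{i+1}$ is an extension of this quotient by the cone of $B_i\otimes W_i[i]\to K_i$. Both are $(i+1)$-connective, as required.

It follows that $\cO_V$ is the colimit of the $B_i$. By \eqref{filt} and \ref{facts}(b), each $\Omega(B_i)$ has coherent cohomology sheaves, and $\Omega(B_i)\to\Omega(B_{i+1})$ has $(i+1)$-connective cone. Hence the fibre of $\Omega(B_e)\to\Omega(\cO_V)$ is $e$-connective.

\smallskip
\emph{Step 2: replacing the cells by vector bundles.} We prove by induction on $i$ that for \emph{every} integer $a$ there are an ordinary $\cO_P$-algebra $S$ and a map $S\to B_i$ such that:
\begin{enumerate}[\quad\rm(i)]
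\item $\Spec_P S\to P$ is a finite tower of torsors under vector bundles;
\item $S$ is generated by the image of a finite sum $E$ of sheaves $\cO(n)$ with $n\ge1$, this image maps to zero in $\cO_V$, and $S/(E)=\cO_V$ if $i\ge1$;
\item $\fib(\Omega(S)\to\Omega(B_i))\in\cD(a)$.
\end{enumerate}
For $i=0$ take $S=\cO_P$. Assume the claim for $i$, fix $a$, and write $W=W_i$ and $U=W[i+1]$. The order of the following choices matters.

First, by Lemma~\ref{positive}(4), choose $b$ with $\Omega(B_i)\in\cD(b)$. Since $\Sym^m\widehat U$ is perfect and $m$-connective, there is also a single $c\ge0$ with $\Sym^m\widehat U\in\cD(-c)$ for all $m$. Choose $n_0\ge1$ with $b+n_0-c\ge a$.

Second, starting from $C_0=W$, choose exact sequences of vector bundles
\[
0\to C_t\to E_t\to C_{t+1}\to0,\qquad 0\le t\le i,
\]
in which $E_t$ is a finite sum of sheaves $\cO(n)$ with $n\ge n_0$. This is possible because $C_t^\vee(n)$ is globally generated for large $n$. The connecting maps compose to $C_i\to W[i]$ and $C_{i+1}\to U$. The fibre of the latter map has a finite filtration with pieces $E_t[i-t]$.

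Let $F$ be the fibre of $\widehat C_{i+1}\to\widehat U$. It is filtered by complexes $\cO(n)[t]$ with $n\ge n_0$ and $t\ge0$. We have
\[
\Sym^j(\cO(n)[t])=\cO(jn)\otimes_\ZZ\Sym^j_\ZZ(\ZZ[t])\in\cD(jn),
\]
so \ref{facts}(a) gives $\Sym^jF\in\cD(jn_0)$. A second application of \ref{facts}(a) yields, for all $m$,
\begin{equation}\label{est}
\Sym^m\widehat C_{i+1}\in\cD(-c),\qquad
\fib(\Sym^m\widehat C_{i+1}\to\Sym^m\widehat U)\in\cD(n_0-c).\tag{$\ddagger$}
\end{equation}

Third, choose $a'\ge a+c$ so large that Lemma~\ref{positive}(2) applies to $C_i^\vee$ and $\cD(a')$. Let $S\to B_i$ be given by the induction hypothesis for $a'$. Its fibre $J$ is the summand with $r=0$ of the fibre in (iii). Thus $H^1(P,C_i^\vee\otimes J)=0$, and the composite $C_i\to W[i]\to B_i$ lifts to a map of sheaves $C_i\to S$. We obtain a map of diagrams
\[
(S\leftarrow C_i\to E_i)\longrightarrow(B_i\leftarrow W[i]\to0),
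\]
and with it a map
\[
S'=S\otimes_{\Sym C_i}\Sym E_i\longrightarrow B_{i+1}.
\]

Locally $\Sym E_i$ is a polynomial algebra over $\Sym C_i$. So $S'$ is an ordinary algebra, and its spectrum is a torsor over that of $S$ under $C_{i+1}^\vee$. This gives (i). For (ii), add $E_i$ to the generators; it maps to zero in $\cO_V$ by construction. When $i=0$, the ideal of $V$ is the image of $W_0$, so it maps into the ideal generated by $E_0$. The equality in (ii) follows for $i=0$ and persists at the later stages.

For (iii), apply \eqref{filt} to $\Omega(S')\to\Omega(B_{i+1})$. On the $m$-th graded piece this map factors as
\[
\Omega(S)\otimes\Sym^m\widehat C_{i+1}\to\Omega(B_i)\otimes\Sym^m\widehat C_{i+1}\to\Omega(B_i)\otimes\Sym^m\widehat U.
\]
By \eqref{est}, the two fibres lie in $\cD(a'-c)$ and $\cD(b+n_0-c)$. Both classes are contained in $\cD(a)$, which completes the induction.

\smallskip
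\emph{Step 3: conclusion.} Apply Step 2 with $i=e$, and put $X=\Spec_PS$. Together with Step 1, this gives $\fib(\Omega(S)\to\Omega(\cO_V))\in\cD(a)$.

For $B=S$ and $B=\cO_V$, the transitivity triangle gives $(\Lambda^rL_{B/Y})[r]$ a natural finite filtration with pieces
\[
\Omega^j_{P/Y}[j]\otimes(\Lambda^{r-j}L_{B/\cO_P})[r-j].
\]
Take $a$ so large that Lemma~\ref{positive}(2) applies to the finitely many bundles $G\otimes\Omega^j_{P/Y}$. Then, for every $r$, the fibre of
\[
G\otimes\pi_*\Omega^r_{X/Y}[r]\to G\otimes(\Lambda^rL_{V/Y})[r]
\]
has no hypercohomology in positive degrees. This proves (2).

Finally, choose finitely many sections that generate each summand of $E$. By (ii) they define a closed embedding $X\subseteq P\times\mathbb A^N$, and so a projective morphism to $Z=Z_0\times\mathbb A^N$. The preimage of $Z_0\times\{0\}$ is $V$. On any other fibre, one of the maps $\pi^*\cO(n)\to\cO_X$ is surjective. The ample sheaf $\cO(n)$ is then trivial on that fibre, which is therefore finite. This proves (1).
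\end{proof}

\section{Affine Space Bundles over Projective Space}
We now fix a prime $p$ and take $R=\ZZ_{(p)}$. Let $\PP=\PP^d_R$, and let $Q$ be the quotient in $0\to\cO(-1)\to\cO^{d+1}\to Q\to0$. The bundle
\[
T=\bigoplus_{i=0}^d\Lambda^iQ
\]
is dual to Beilinson's generator $\bigoplus_i\Omega^i_\PP(i)$ from \cite{Bei}, and so is a generator. Its pullbacks to certain vector bundles over $\PP$ serve as tilting bundles in \cite{BLV}. We need a version of the underlying vanishing that is stable under tensor products.

\subsection*{A Tensor Closed Class of Complexes}
Let $\cL\subseteq D(\PP)$ be the smallest class that contains $\cO(-j)[i]$ for all $i\ge j\ge0$ and is closed under extensions and direct summands. It is closed under tensor products and under $[1]$.

\begin{lemma}\label{linear}
The class $\cL$ contains $\Omega^1_\PP[1]$ and all $\Lambda^mQ$. For $F\in\cL$, one has $H^{>0}(\PP,T^\vee\otimes T\otimes F)=0$, and in particular $H^{>0}(\PP,F)=0$. The same holds over $\FF_p$.
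\end{lemma}

\begin{proof}
The Euler sequence gives a triangle $\cO\to\Omega^1_\PP[1]\to\cO(-1)^{d+1}[1]$. The Koszul resolution of $\Lambda^mQ$ has a sum of copies of $\cO(-j)$ in homological degree $j$. This proves the first claim.

It follows that $T\otimes F\in\cL$. So it suffices to show that $H^n(\PP,\Omega^i_\PP(i-j))=0$ for $n>j\ge0$. By Bott's formula, which holds over any base, this group is nonzero for $n>0$ only if $n=i=j$, or if $n=d$ and $j>d$.
\end{proof}

\subsection*{The $p$-th Symmetric Power}
\begin{sit}\label{data}
Fix $q\ge2$, and set
\[
a=q+2p-1,\qquad d=\Bigl\lceil\frac{p(q+2p)}{p-1}\Bigr\rceil-1,\qquad M=\Lambda^{d-a}Q\cong\Omega^a_\PP(a+1).
\]
Thus $a<d$ and $p(a+1)\le(p-1)(d+1)$. The bundle $M$ is globally generated and lies in $\cL$. For $i<p$, the bundles $\Sym^iM$ and $\Lambda^iM$ are summands of $M^{\otimes i}$, so they lie in $\cL$ as well.
\end{sit}

The next symmetric power behaves differently. We see this by comparing the Koszul and de Rham complexes, a method familiar from functor cohomology \cite{FLS}.

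\begin{lemma}\label{sym}
One has $H^{q+1}(\PP,\Sym^pM)\ne0$.
\end{lemma}

\begin{proof}
We show that $q+1$ is the highest degree in which $\Sym^pM$ has cohomology. By Nakayama's lemma we may work over $\FF_p$. Let $\Phi$ be the Frobenius of $\PP$.

The bundle $M=\Omega^a_\PP(a+1)$ has the Koszul coresolution
\[
0\to M\to\cO(1)^{\binom{d+1}{a}}\to\cdots\to\cO(a)^{d+1}\xrightarrow{(x_0,\dots,x_d)}\cO(a+1)\to0.
\]
Its pullback under $\Phi$ is an acyclic coresolution of $\Phi^*M$ of length $a$. Hence $H^{>a}(\Phi^*M)=0$, and $H^a(\Phi^*M)$ is the part of degree $p(a+1)$ of
\[
\FF_p[x_0,\dots,x_d]/(x_0^p,\dots,x_d^p).
\]
This part is nonzero, because $p(a+1)\le(p-1)(d+1)$.

Consider the weight $p$ part of the de Rham complex of $\Sym M$ over $\cO_\PP$,
\[
D=\bigl[\Sym^pM\to\Sym^{p-1}M\otimes M\to\cdots\to\Lambda^pM\bigr],
\]
placed in degrees $0,\dots,p$. By the Cartier isomorphism, $\cH^0D\cong\cH^1D\cong\Phi^*M$, and the other cohomology sheaves vanish. The highest degree in which $D$ has hypercohomology is therefore $a+1=q+2p$.

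We compute this degree a second time, from the terms of $D$. The $p-1$ inner terms lie in $\cL$ and have no higher cohomology. They are also the inner terms of the exact Koszul complex
\[
0\to\Lambda^pM\to\cdots\to\Sym^{p-1}M\otimes M\to\Sym^pM\to0.
\]
Thus $H^i(\Sym^pM)\cong H^{i+p-1}(\Lambda^pM)$ for $i\ge1$. If all these groups vanished, $D$ would have no hypercohomology in degrees at least $2p$, a contradiction.

So let $s\ge1$ be maximal with $H^s(\Sym^pM)\ne0$. The group $H^{s+p-1}(\Lambda^pM)$ contributes to total degree $s+2p-1$, and nothing contributes to a higher degree. No differential hits it, since the other terms of $D$ contribute only to degrees at most $\max(s,p-1)<s+2p-2$. Hence $s+2p-1=q+2p$, that is, $s=q+1$.
\end{proof}

\subsection*{Nonvanishing of Hodge Groups}
\begin{theorem}\label{main}
Let $p$ be a prime, $q\ge2$, and $d=\lceil p(q+2p)/(p-1)\rceil-1$. There is a smooth admissible $\ZZ_{(p)}$-scheme $X$, of fibre dimension at most $d$, with the following properties.
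\begin{enumerate}[\quad\rm(1)]
\item It is a finite tower of torsors under vector bundles over $\PP^d$.
\item The pullback of $\bigoplus_i\Lambda^iQ$ is a tilting bundle on $X$ and on its special fibre $X_0$.
\item Both $H^q(X,\Omega^1_{X/\ZZ_{(p)}})$ and $H^q(X_0,\Omega^1_{X_0/\FF_p})$ are nonzero.
\end{enumerate}
\end{theorem}

\begin{proof}
With $M$ as in \ref{data}, let $P=\Spec_\PP\Sym M$. It is smooth, and it is admissible because $M$ is globally generated. Let $V\subseteq P$ be the thickening of the zero section with
\[
\cO_V=\bigoplus_{i<p}\Sym^iM .
\]
As a sheaf on $\PP$, this lies in $\cL$. Let $X$ be given by Theorem~\ref{smoothing}, with $G$ the pullback of $T^\vee\otimes T$. Note that $\cO_P$ is a summand of $G$. Property (1) and the bound on the fibre dimension are immediate.

Since $X\to\PP$ is affine, the pullback $T_X$ of $T$ is a generator. For $n>0$, Theorem~\ref{smoothing} with $r=0$ and Lemma~\ref{linear} give
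\[
\Ext^n_X(T_X,T_X)\cong H^n(\PP,T^\vee\otimes T\otimes\cO_V)=0 .
\]
So $T_X$ is a tilting bundle. Its restriction to $X_0$ is again a generator, and it has no higher self-extensions by the long exact sequence for multiplication by $p$. This proves (2).

For (3), Theorem~\ref{smoothing} with $r=1$ gives $H^q(X,\Omega^1_{X/Y})\cong H^q(V,L_{V/Y})$. Consider the triangle
\[
\Omega^1_{P/Y}|_V\to L_{V/Y}\to L_{V/P}.
\]
Its first term is an extension of $M\otimes\cO_V$ by $\Omega^1_\PP\otimes\cO_V$. After a shift by $[1]$ it lies in $\cL$, so it has no cohomology in degrees at least $2$. Hence $H^q(V,L_{V/Y})\cong H^q(V,L_{V/P})$.

Grade everything by giving $M$ weight $1$, and form the derived algebra
\[
B=\Sym M\otimes_{\Sym(\Sym^pM)}\cO_\PP .
\]
It agrees with $\Sym M$ in weights less than $p$, and it is zero in weight $p$. So $B\to\cO_V$ is an equivalence in weights at most $p$. Locally, $\cO_V$ is then obtained from $B$ by attaching cells of weight greater than $p$, and $L_{\cO_V/B}$ has only such weights. Since $L_{B/\Sym M}=B\otimes(\Sym^pM)[1]$, the weight $p$ summand of $L_{V/P}$ is $(\Sym^pM)[1]$.

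It follows that $H^{q+1}(\PP,\Sym^pM)$ is a direct summand of $H^q(X,\Omega^1_{X/Y})$. By Lemma~\ref{sym} it is a nonzero finitely generated $\ZZ_{(p)}$-module. Therefore $H^q(X,\Omega^1_{X/Y})/p$ is nonzero, and this group embeds into $H^q(X_0,\Omega^1_{X_0})$.
\end{proof}

We can now list all Hodge groups that a tilting object forces to vanish.

\begin{cor}\label{range}
Let $k$ be a field and $q,r\ge0$. The following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $H^q(X,\Omega^r_{X/k})=0$ for every smooth admissible $k$-scheme with a tilting object.
\item The same holds for every smooth admissible $k$-scheme with a tilting bundle.
\item Either $k$ has characteristic zero and $q>r$, or $k$ has positive characteristic and $q>r=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{relative} shows that (3) implies (1), and (1) clearly implies (2). Suppose that (3) fails. If $q\le r$, then $\PP^q\times\mathbb A^{r-q}$ violates (2).

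Otherwise $k$ has characteristic $p>0$ and $q>r\ge1$. Take $X$ from Theorem~\ref{main} for the degree $q-r+1$, and form $X\times\PP^{r-1}$. This scheme and its base change to $k$ carry the external product of the two tilting bundles. By the K\"unneth formula, the Hodge group of bidegree $(q,r)$ of the base change contains
\[
H^{q-r+1}(X_k,\Omega^1)\otimes_kH^{r-1}(\PP^{r-1}_k,\Omega^{r-1})\ne0.\qedhere
\]
\end{proof}

\begin{remark}
By Proposition~\ref{connective}, the nonzero groups in Theorem~\ref{main} do not survive to Hochschild homology. So the HKR spectral sequence can fail to degenerate on a liftable rational variety with a tilting bundle.

Let $\delta(p)$ be the least fibre dimension in which \eqref{van} fails over a field of characteristic $p$. Theorem~\ref{relative}, and Theorem~\ref{main} with $q=2$, give
\[
p+1\le\delta(p)\le2p+4\quad\text{for }p\ge5,\qquad p+1\le\delta(p)\le11\quad\text{for }p=2,3 .
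\]
\end{remark}

\begin{question}
What is the value of $\delta(p)$? Can \eqref{van} fail for a smooth variety with a tilting object that is projective over the field? By Theorem~\ref{absolute}, such a variety has dimension at least $p+2$, and at least $p+3$ if it has no global $2$-forms.
\end{question}

\end{document}
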